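\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\BH}{\mathcal{B}(H)}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\re}{\operatorname{Re}}

\title[Operator radii from a resolvent identity]{Operator radii of homomorphisms\\ from a resolvent identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Badea, Crouzeix and Klaja showed that the norm of a unital homomorphism $\Phi$ into $\BH$ determines all its operator radii, provided its domain satisfies the von Neumann inequality. We give a simpler proof. In such an algebra, the resolvents at a fixed point of the elements of the unit ball again form a ball. It follows at once that the $\rho$-radius of $\Phi$ is the larger root of $\rho t^2-2Mt+2-\rho$, where $M$ is the numerical radius of $\Phi$.
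\end{abstract}
\maketitle

\section{Introduction}

Throughout, $H$ is a nonzero complex Hilbert space, $\BH$ is the algebra of bounded operators on $H$, and $\D$ and $\T$ are the open unit disc and the unit circle. By a theorem of von Neumann \cite{vN},
\begin{equation}\label{eq:vN}
\|p(a)\|\le \sup_{z\in\D}|p(z)| \qquad (p\in\mathbb{C}[z],\ \|a\|\le 1)
\end{equation}
for $a\in\BH$. A unital complex Banach algebra in which \eqref{eq:vN} holds is said to \emph{satisfy the von Neumann inequality}. The main examples are the \emph{unital operator algebras}, that is, the norm closed algebras of Hilbert space operators which contain the identity.

A compact set $X$ containing the spectrum of $T\in\BH$ is \emph{$K$-spectral} for $T$ if $\|f(T)\|\le K\sup_X|f|$ for all rational functions $f$ without poles in $X$. One may also measure $f(T)$ by the \emph{numerical radius}
\[
w(A)=\sup\{|\langle Ax,x\rangle| : \|x\|=1\}.
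\]
For instance, let $w(T)\le1$ and let $p$ be a polynomial bounded by $1$ on $\D$. Berger and Stampfli \cite{BS} obtained $w(p(T))\le1$ when $p(0)=0$, and Drury \cite{Drury} found the sharp general bound $5/4$. The corresponding bound for the norm is $2$, by work of Okubo and Ando \cite{OA}. Recent refinements of such estimates appear in \cite{SV,HV,LI}.

The relation $\frac54=\frac12(2+\frac12)$ between these constants is an instance of a general law. Davidson, Paulsen and Woerdeman \cite{DPW} established it for completely bounded norms, using Paulsen's similarity theorem and Ando's formula for the numerical radius. Badea, Crouzeix and Klaja \cite{BCK} then proved it for ordinary norms, for all Banach algebras satisfying the von Neumann inequality, and for all the operator radii $w_\rho$ with $\rho\ge1$. Their result is Theorem~\ref{thm:main} below, and the purpose of this note is to give it a simpler proof.

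Two ideas are taken from \cite{BCK}: a bound on an operator radius is tested on real parts of resolvents, and the von Neumann inequality makes the unit ball invariant under M\"obius maps. The proof in \cite{BCK} converts the test for the norm into the test for $w_\rho$. To do so it attaches a disc to each test by a Cayley transform, checks that for the stated constant a suitable homothety carries one disc onto the other, and composes the three maps into an automorphism of $\D$.

We evaluate the test exactly instead. For $t>1$, the relation
\begin{equation}\label{eq:key}
(t-a)(t+b)=t^2-1
\end{equation}
pairs the elements $a$ and $b$ of the unit ball with one another. The resolvent of $a$ is an affine function of $b$, so the best lower bound for its real part can be read off from the definition of the numerical radius. There are no discs to match, the substitution is the same for every $\rho$ and every homomorphism, and the constant comes out of the computation rather than being supplied in advance. Contractive homomorphisms need no separate treatment.

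\subsection*{Organization}
Section~\ref{sec:w} contains the lemma based on \eqref{eq:key} and settles the case of the numerical radius. Section~\ref{sec:radii} recalls the radii $w_\rho$, includes a proof of the classical test for them, and states the main theorem. That theorem is proved in Section~\ref{sec:proof}, and Section~\ref{sec:appl} translates it to spectral sets. The only result quoted in its proof is von Neumann's theorem, which is needed for the completely bounded case.

\section{The numerical radius of a homomorphism}\label{sec:w}

In this section $\A$ is a unital Banach algebra satisfying the von Neumann inequality, $\A_1$ is its closed unit ball, and $\Phi:\A\to\BH$ is a bounded unital homomorphism. We write $\re A=(A+A^*)/2$ and
\[
M=\|\Phi\|_w=\sup_{a\in\A_1}w(\Phi(a)).
\]
Both $M$ and $\|\Phi\|$ are at least $1$, since $1\in\A_1$ and $\Phi(1)=I$.

\begin{theorem}[\cite{BCK}]\label{thm:w}
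We have $2M=\|\Phi\|+\|\Phi\|^{-1}$.
\end{theorem}

This result and the main theorem both come from the next lemma.

\begin{lemma}\label{lem:key}
For every $t>1$,
\[
\inf_{a\in\A_1,\ \|x\|=1}\re\big\langle (I-t^{-1}\Phi(a))^{-1}x,x\big\rangle
=\frac{t(t-M)}{t^2-1}.
\]
\end{lemma}

\begin{proof}
Solving \eqref{eq:key} for $b$, or for $a$, gives the mutually inverse maps
\[
b=(ta-1)(t-a)^{-1},\qquad a=(tb+1)(t+b)^{-1}.
\]
Both send $\A_1$ into itself. Indeed, $(tz\mp1)/(t\mp z)$ are automorphisms of $\D$ with absolutely summable Taylor coefficients, so we may apply \eqref{eq:vN} to their Taylor polynomials and pass to the limit. Thus $b$ runs through all of $\A_1$ when $a$ does. Applying $\Phi$ to \eqref{eq:key}, we get
\[
(I-t^{-1}\Phi(a))^{-1}=\frac{t}{t^2-1}\,\big(tI+\Phi(b)\big).
\]
Since $\A_1$ is invariant under multiplication by $\T$, the infimum of $\re\langle\Phi(b)x,x\rangle$ over $b\in\A_1$ and unit vectors $x$ is $-M$.
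\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:w}]
If $A$ is a Hilbert space operator with $I-A$ invertible, then
\begin{equation}\label{eq:contraction}
\|A\|\le1\iff \re\,(I-A)^{-1}\ge\tfrac12 I,
\end{equation}
because $2\re\langle y,x\rangle-\|x\|^2=\|y\|^2-\|Ay\|^2$ for $x=y-Ay$. For $t>1$ the lemma therefore gives
\[
\|\Phi\|\le t\iff \frac{t(t-M)}{t^2-1}\ge\frac12\iff 2M\le t+t^{-1}.
\]
The theorem follows, as $t\mapsto t+t^{-1}$ is an increasing bijection of $[1,\infty)$ onto $[2,\infty)$.
\end{proof}

\section{Operator radii and the main theorem}\label{sec:radii}

\subsection*{The radii $w_\rho$}
Let $\rho>0$. An operator $A\in\BH$ belongs to the class $\mathcal{C}_\rho$ of Sz.-Nagy and Foia\c{s} \cite[Section~I.11]{SNF} if there are an isometry $V$ from $H$ into a Hilbert space $L$ and a unitary $U$ on $L$ with
\[
A^n=\rho\,V^*U^nV\qquad(n\ge1).
\]
The associated radius is
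\[
w_\rho(A)=\inf\{\lambda>0:\lambda^{-1}A\in\mathcal{C}_\rho\}.
\]
It is positively homogeneous. The powers of an operator in $\mathcal{C}_\rho$ have norm at most $\rho$, whence
\begin{equation}\label{eq:trivial}
\|A\|\le\rho\,w_\rho(A)\qquad\text{and}\qquad w_\rho(I)\ge1.
\end{equation}
It is well known that $w_1$ is the norm and that $w_2=w$.

The following extension of \eqref{eq:contraction} is classical; see \cite[Section~I.11]{SNF} and \cite{CF}. An equivalent form is quoted from \cite{CF} in \cite{BCK}. We include the standard Poisson kernel argument, so that the reader needs only the definition of $w_\rho$.

\begin{proposition}\label{prop:test}
Let $\rho>0$ and let $A\in\BH$ have spectral radius less than $1$. Then $w_\rho(A)\le1$ if and only if
\begin{equation}\label{eq:test}
\re\,(I-\zeta A)^{-1}\ge\big(1-\tfrac{\rho}{2}\big)I\qquad(\zeta\in\T).
\end{equation}
\end{proposition}

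\begin{proof}
Suppose that $w_\rho(A)\le1$ and let $z\in\D$. We can write $A^n=\rho\lambda^nV^*U^nV$ for $n\ge1$, with $\lambda|z|<1$. Summing the geometric series gives
\[
(I-zA)^{-1}=(1-\rho)I+\rho\,V^*(I-\lambda zU)^{-1}V.
\]
By \eqref{eq:contraction}, the real part of this operator is at least $(1-\rho+\rho/2)I$. Now let $z\to\zeta$.

Conversely, \eqref{eq:test} says that the continuous function
\[
D(\zeta)=I+\frac1\rho\sum_{n\ge1}\big(\zeta^nA^n+\bar\zeta^{\,n}A^{*n}\big)
\]
satisfies $D\ge0$ on $\T$. Take $L=L^2(\T;H)$, with normalized arc length $m$, put $(Vx)(\zeta)=D(\zeta)^{1/2}x$, and let $U$ be multiplication by $\bar\zeta$. Then $V^*U^nV=\int_\T\bar\zeta^{\,n}D\,dm$, which is $I$ for $n=0$ and $A^n/\rho$ for $n\ge1$. Hence $A\in\mathcal{C}_\rho$.
\end{proof}

\subsection*{Radii of a homomorphism}
For a homomorphism $\Phi:\A\to\BH$, set
\[
\|\Phi\|_{w_\rho}=\sup_{a\in\A_1}w_\rho(\Phi(a)).
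\]
If $\A$ is a unital operator algebra, then so is each matrix algebra $\mathcal{M}_n(\A)$. Let $\Phi^{(n)}:\mathcal{M}_n(\A)\to\mathcal{B}(H^n)$ apply $\Phi$ to every entry, and set
\[
\|\Phi\|_{cb}=\sup_{n\ge1}\|\Phi^{(n)}\|,\qquad
\|\Phi\|_{w_\rho cb}=\sup_{n\ge1}\|\Phi^{(n)}\|_{w_\rho}.
\]

\subsection*{Statement of the main theorem}

\begin{theorem}[{\cite[Theorem 3.2]{BCK}}]\label{thm:main}
For $K\ge1$ and $\rho>0$, let
\[
\widetilde K=\frac{K^2+1+\sqrt{(K^2+1)^2-4\rho(2-\rho)K^2}}{2\rho K}.
\]
Let $\A$ be a unital Banach algebra and $\Phi:\A\to\BH$ a unital homomorphism.
\begin{itemize}
\item[(a)] If $\A$ satisfies the von Neumann inequality, then $\|\Phi\|=K$ if and only if $\|\Phi\|_{w_\rho}=\widetilde K$.
\item[(b)] If $\A$ is a unital operator algebra, then $\|\Phi\|_{cb}=K$ if and only if $\|\Phi\|_{w_\rho cb}=\widetilde K$.
\end{itemize}
\end{theorem}

\begin{remark}
The statement in \cite{BCK} is for $\rho\ge1$, a restriction which plays no role below. The case $\rho<1$ could also be deduced from \cite{BCK} by means of the identity $\rho\,w_\rho=(2-\rho)\,w_{2-\rho}$ of Ando and Nishio \cite{AN}.
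\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

(a) Either equality forces $\Phi$ to be bounded, by \eqref{eq:trivial}. Let $M=\|\Phi\|_w$ and $t>1$. For $a\in\A_1$ we have $\|\Phi(a)^n\|\le\|\Phi\|$ for all $n$, so Proposition~\ref{prop:test} applies to $t^{-1}\Phi(a)$. The factor $\zeta$ in \eqref{eq:test} can be absorbed into $a$, and Lemma~\ref{lem:key} gives
\[
\|\Phi\|_{w_\rho}\le t
\iff \frac{t(t-M)}{t^2-1}\ge1-\frac\rho2
\iff \rho t^2-2Mt+2-\rho\ge0.
\]
At $t=1$ the quadratic equals $2-2M\le0$, so it has real roots $t_-\le1\le t_+$. For $t>1$, the last condition thus means $t\ge t_+$. Since $\|\Phi\|_{w_\rho}\ge1$ by \eqref{eq:trivial}, we conclude that
\begin{equation}\label{eq:formula}
\|\Phi\|_{w_\rho}=t_+=\frac{M+\sqrt{M^2-\rho(2-\rho)}}{\rho}.
\end{equation}
If $\|\Phi\|=K$, then $M=(K^2+1)/(2K)$ by Theorem~\ref{thm:w}, and the right side is $\widetilde K$. Written in this way, $\widetilde K$ is visibly a continuous, strictly increasing and unbounded function of $K\ge1$. In particular it determines $K$, which gives the converse.

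\smallskip
(b) Either equality forces every $\Phi^{(n)}$ to be bounded. Each $\mathcal{M}_n(\A)$ satisfies \eqref{eq:vN} by von Neumann's theorem. Apply (a) to $\Phi^{(n)}$ and take the supremum over $n$, using the properties of $K\mapsto\widetilde K$ just noted. \qed

\section{Consequences for spectral sets}\label{sec:appl}

We finish by recalling how the results of \cite[Section~5]{BCK} follow. Let $X$ be a compact set containing the spectrum of $T\in\BH$. Then the estimates
\[
\|f(T)\|\le K\sup_X|f|\qquad\text{and}\qquad
w_\rho(f(T))\le\widetilde K\sup_X|f|,
\]
each required for all rational $f$ without poles in $X$, are equivalent. Indeed, by \eqref{eq:trivial} either one lets us extend $f\mapsto f(T)$ to a bounded unital homomorphism on the closure of these functions in $C(X)$. This closure is a unital operator algebra, so Theorem~\ref{thm:main}(a) and the strict monotonicity of $K\mapsto\widetilde K$ apply. Part (b) gives the same equivalence for matrix-valued functions.

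For example, if $\rho\ge1$ and $w_\rho(T)\le1$, the theorem of Okubo and Ando \cite{OA} provides the first estimate with $X=\overline{\D}$ and $K=\rho$, for matrix-valued $f$ of any size. Hence
\[
w_\rho(f(T))\le
\frac{\rho^2+1+(\rho-1)\sqrt{5\rho^2+2\rho+1}}{2\rho^2}\,
\sup_{z\in\D}\|f(z)\|.
\]
At $\rho=2$ the constant is Drury's $5/4$.

\end{document}
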